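\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{prob*}{Problem}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\PSp}{\mathbf{PSp}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\se}{\subseteq}
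\newcommand{\inv}{^{-1}}
\newcommand{\alo}{\aleph_0}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Lie groups and high transitivity]{Lie groups as highly transitive\\ permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the recent solution of Ulam's problem, every Lie group acts faithfully on a countable set. We determine the connected Lie groups for which such an action can be transitive, primitive, or highly transitive. In particular, $\SO(3)$ and $\PSL_n(\RR)$ are isomorphic to dense subgroups of the infinite symmetric group. We also prove that every countable subgroup of a Lie group is a retract of a subgroup of countable index.
\end{abstract}
\maketitle

\section{Introduction}

The first thing one asks about a permutation group is how transitive it is. When a Lie group acts continuously on a manifold of positive dimension, the answer is bounded: the group cannot move more points independently than it has parameters. We shall see that this bound can disappear completely for actions on countable sets.

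That such actions exist at all is a recent fact. A group is called \textbf{countably representable} if it is isomorphic to a subgroup of $\Sym(\alo)$, and Ulam asked whether all Lie groups have this property~\cite[II.7]{Ulam}. The linear case is due to Thomas~\cite{Thomas}, see also~\cite{Kallman,EC}. Monod settled the nilpotent case~\cite{Monod} and Conversano--Monod reduced the question to simple groups~\cite{CM}. Finally, Monod and Thom gave a positive answer in general~\cite{MT}.

The basic tool in these works is to restrict matrix coefficients to a subring of countable index. The resulting actions come with invariant structure, such as a building or the partitions defined by congruence subgroups. Is it unavoidable that a Lie group preserves \emph{some} structure on the countable set? The absence of any invariant structure is expressed by the following notion.

\begin{defi*}
An action on an infinite set is \textbf{highly transitive} if every bijection between two finite subsets is induced by some element of the group.
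\end{defi*}

Thus a group has a faithful highly transitive action on a countable set exactly when it is isomorphic to a \emph{dense} subgroup of $\Sym(\alo)$. Our main result is a complete classification.

\begin{thm}\label{thm:main}
Let $G$ be a non-trivial connected Lie group. Then $G$ has a faithful action on a countable set which is
\begin{enumerate}[\rm (i)]
\item transitive, if and only if the center of $G$ is discrete;
\item primitive, if and only if $G$ is simple with trivial center;
\item highly transitive, if and only if $G$ is simple with trivial center and its Lie algebra is neither one of
\begin{equation}\tag{$*$}\label{list}
\mathfrak{so}(p,q)\ \ (p,q\geq 2,\ p+q \text{ odd}),\qquad \mathfrak{sp}_{2n}(\RR)\ \ (n\geq 2),\qquad \mathfrak f_{4(4)},\qquad \mathfrak g_{2(2)}
\end{equation}
nor the complexification of one of these.
\end{enumerate}
\end{thm}

Here $\mathfrak f_{4(4)}$ and $\mathfrak g_{2(2)}$ are the split real forms. For instance, the rotation group $\SO(3)$ is a dense subgroup of $\Sym(\alo)$. So are all center-free compact simple Lie groups, as well as $\PSL_n(\RR)$ and $\PSL_n(\CC)$ for $n\geq 2$. On the other hand, $\PSp_4(\RR)$ is not.

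The list~\eqref{list} has an algebraic explanation. A \textbf{mixed identity} of a group $G$ is a non-trivial element $w$ of the free product $G*\langle x\rangle$ such that $w(g)=1$ for all $g\in G$. Hull and Osin showed that mixed identities obstruct high transitivity, except in the presence of finitely supported permutations~\cite{HO}. We prove that for connected Lie groups there is no other obstruction.

\begin{thm}\label{thm:dense}
A connected Lie group $G$ is isomorphic to a dense subgroup of $\Sym(\alo)$ if and only if it has no mixed identity.

In that case, the highly transitive action can be chosen to extend any given action of a countable subgroup on a countable set. It can moreover be chosen so that every finitely generated subgroup fixes a point.
\end{thm}

\noindent
(An extension takes place on a larger countable set. The last property implies that the action has an invariant mean, even if $G$ is a Kazhdan Lie group.)

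\medskip

The possibility of prescribing the action on a countable subgroup is not tied to simplicity. It reflects a property of all Lie groups, which by convention are second countable. This property is an analogue of M.~Hall's theorem on free groups~\cite{Hall} and of the virtual retractions of Long--Reid~\cite{LR}, with ``countable'' in place of ``finite''.

\begin{thm}\label{thm:retract}
Let $\Lambda$ be a countable subgroup of a Lie group $G$. Then $\Lambda$ is a retract of a subgroup of countable index in $G$, and it is the intersection of a sequence of subgroups of countable index.

Every action of $\Lambda$ on a countable set extends to a faithful action of $G$ on a countable set.
\end{thm}

The symmetric group is not the only possible target (see Section~\ref{sec:aux}):

\begin{thm}\label{thm:other}
A connected Lie group without mixed identity is isomorphic to a dense subgroup of each of the following Polish groups: the unitary group of $\ell^2$, the group of measure-preserving transformations of $[0,1]$, and the homeomorphism group of the Cantor set.
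\end{thm}

For $\Lambda=1$, Theorem~\ref{thm:retract} is the theorem of Monod--Thom. For real algebraic groups, its retractions can be read off from the ring homomorphisms in~\cite[Thm.~C]{MT}. We take two ideas from that paper. The first is to vary the elements of a transcendence basis of $\RR$ and to preserve relations by analytic continuation; it is traced there to Parusi\'nski--Rond~\cite{PR}. The second is to impose a sequence of conditions, almost all of which hold for any given element.

Our construction replaces Puiseux series and paths of ring homomorphisms by an operation on groups of analytic maps, which \emph{folds} two variables into one. It needs no structure theory of Lie groups. More importantly, it builds the action in countably many stages and leaves an unused free element at each stage. This allows us to realise finite partial bijections one at a time, as one does for free groups~\cite{Dixon}.

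The mixed identities of simple algebraic groups were analysed by Tomanov~\cite{Tomanov} and Gordeev~\cite{Gordeev}. The passage from Theorem~\ref{thm:dense} to the list~\eqref{list} is an application of their ideas to real forms, for which we give full proofs in Section~\ref{sec:identities}. We leave the following open.

\begin{prob*}
Do the center-free simple groups excluded in Theorem~\ref{thm:main}{\rm (iii)} admit a doubly transitive action on a countably infinite set?
\end{prob*}

\section{Preliminary observations}\label{sec:prelim}

As in~\cite{Monod}, a subgroup of countable index is said to be \textbf{cocountable}. This property passes to finite intersections and to pre-images under homomorphisms.

If $A\leq B$ are groups and $Y$ is an $A$-set, then the induced $B$-set $B\times_A Y$ contains $Y$ as an $A$-subset. It is countable if $Y$ and $B/A$ are. A normal subgroup of $B$ which lies in $A$ and acts trivially on $Y$ also acts trivially on $B\times_A Y$.

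\medskip

An element of $G*\langle x\rangle$ outside $G$ can be written as
\begin{equation}\label{eq:word}
w=a_k x^{\epsilon_k}\cdots a_1 x^{\epsilon_1}a_0 \qquad (k\geq 1,\ a_i\in G,\ \epsilon_i=\pm1),
\end{equation}
where $a_i\neq 1$ whenever $0<i<k$ and $\epsilon_{i+1}=-\epsilon_i$. We recall the obstruction of Hull--Osin~\cite{HO} in the form that we need.

\begin{lem}\label{lem:HO}
Let $G\leq\Sym(X)$ be highly transitive. If every non-trivial element of $G$ has infinite support, then $G$ has no mixed identity.
\end{lem}

\begin{proof}
Consider $w$ as in~\eqref{eq:word}. After conjugating, we can assume $a_0=1$. Pick $z_0\in X$. Then choose successively $y_1,\ldots,y_k\in X$ such that $y_i$ and $z_i=a_iy_i$ differ from all earlier points, and such that $y_i\neq z_i$ if $a_i\neq 1$.

The requirements $g^{\epsilon_i}z_{i-1}=y_i$ define a partial injection $g$. Indeed, a point occurs in two of them only if it is $y_i=z_i$ with $i<k$; then $a_i=1$ and hence $\epsilon_{i+1}=\epsilon_i$. Any $g\in G$ meeting these requirements satisfies $w(g)z_0=z_k\neq z_0$.
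\end{proof}

We shall also need a substitute for transcendence bases which is adapted to analytic functions. Closure operations of this kind are familiar in model theory, compare~\cite{Wilkie}. A \textbf{box} is a product of $m\geq 0$ bounded open intervals with rational endpoints. For $m=0$, a function on a box is just a constant.

\begin{lem}\label{lem:basis}
Any countable family of real-analytic functions on boxes is contained in a countable such family $\sF$ which contains the rational polynomials, is stable under restriction to boxes and under composition, and has the following property. There is a dense set $T\se\RR$ of irrational numbers such that:
\begin{enumerate}[\rm (1)]
\item every real number is of the form $f(\bt)$, where $f\in\sF$ and $\bt$ is a tuple of distinct elements of $T$;
\item if $f\in\sF$ vanishes at a tuple of distinct elements of $T$, then $f$ is identically zero.
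\end{enumerate}
\end{lem}

\begin{proof}
Add the rational polynomials on all boxes. Close up under restriction, composition, partial derivatives, and implicit functions. The last operation is the following: if $f(x,y)$ is defined on a box $B\times I$, if $\partial_yf$ has no zero, and if $f(x,y)=0$ has a solution $y=h(x)\in I$ for each $x\in B$, then we add $h$. The resulting family $\sF$ is countable.

By Zorn's lemma, there is a maximal set $T$ satisfying~(2). We verify~(1) for $y_0\notin T$. By maximality, there is a non-zero $f\in\sF$ with $f(\bt,y_0)=0$ for some tuple $\bt$ of distinct elements of $T$. The one-variable function $f(\bt,\cdot)$ is not identically zero. Otherwise~(2) would give $f(\cdot,q)=0$ for all rational $q$ in the last interval, whence $f=0$. Thus $y_0$ is a zero of some finite order $k\geq 1$. The implicit function theorem for $\partial_y^{k-1}f$ now yields $y_0=h(\bt)$ with $h\in\sF$.

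The set $T$ is uncountable by~(1). By~(2), its elements and the differences of distinct elements are irrational. Translating each element by a rational number preserves (1) and~(2), and in this way we can make $T$ dense.
\end{proof}

\section{Proof of Theorems~\ref{thm:dense} and~\ref{thm:retract}}\label{sec:chain}

Both theorems come from a doubly infinite chain of subgroups.

\begin{prop}\label{prop:chain}
Let $\Lambda$ be a countable subgroup of a Lie group $G$. There are subgroups
\[
\cdots\leq K_2\leq K_1\leq K_0\leq G_0\leq G_1\leq G_2\leq\cdots
\]
of $G$ with the following properties.
\begin{enumerate}[\rm (a)]
\item $K_n$ is normal in $G_n$, the quotient $G_n/K_n$ is countable, and $\bigcup_n G_n=G$.
\item $G_0=K_0\rtimes\Lambda$. Moreover, $\bigcap_nK_n=1$ and $\bigcap_n\Lambda K_n=\Lambda$.
\item There are finite sets $S_n\se G_n$ such that each $g\in G$ lies in $S_nK_n$ for all large $n$.
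\item If $G$ is connected and has no mixed identity, then there are $c_n\in G_{n+1}$ such that the natural map
\[
(G_n/K_{n+1})*\ZZ\longrightarrow \langle G_n,c_n\rangle/K_{n+1},
\]
sending the generator of $\ZZ$ to $c_nK_{n+1}$, is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: names.} Let $d=\dim G$. Choose countably many analytic diffeomorphisms $\chi_i$ from boxes in $\RR^d$ onto open sets which cover $G$. We apply Lemma~\ref{lem:basis} to the following functions: the coordinates of
\[
(x,y)\longmapsto\chi_k\inv\big(\chi_i(x)\chi_j(y)\big)
\]
on every box where this map is defined, and the coordinates of the points $\chi_i\inv(\lambda)$ with $\lambda\in\Lambda$.

Call a map from a box to $G$ \emph{admissible} if it is of the form $\chi_i(f_1,\ldots,f_d)$ with all $f_j\in\sF$. Enumerate the admissible maps as $\phi_0,\phi_1,\ldots$. A \emph{name} for $g\in G$ is an admissible map $\phi$ together with a tuple $\bt$ of distinct elements of $T$ such that $g=\phi(\bt)$. Every element has a name by Lemma~\ref{lem:basis}(1), and the elements of $\Lambda$ have constant names. By adding dummy variables, we can give the same tuple to finitely many names.

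If $(\phi,\bt)$, $(\psi,\bt)$ and $(\omega,\bt)$ are names for $g$, $h$ and $gh$, then
\begin{equation}\label{eq:germ}
\phi\psi=\omega\quad\text{in a neighbourhood of }\bt.
\end{equation}
To see this, express both sides in the chart used for $\omega$. On a small box around $\bt$, the differences of their coordinates belong to $\sF$. They vanish at $\bt$, so that Lemma~\ref{lem:basis}(2) applies.

\smallskip
\emph{Step 2: dyadic variables.} Let $\sD_n$ be the set of open dyadic intervals of length $2^{-n}$ in $\RR$. To each $D\in\sD_n$ we attach a variable $x_D$ ranging over $D$. Let $A_n$ be the group of analytic $G$-valued maps in finitely many of these variables, under pointwise multiplication. We regard $\Lambda$ as a group of constant maps in $A_n$.

Each $t\in T$ lies in a unique interval $D_n(t)\in\sD_n$. Consider a name $(\phi,(t_1,\ldots,t_m))$ for $g$. If $n$ is large enough, the intervals $D_n(t_i)$ are distinct and their product lies in the domain of $\phi$. We can then define
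\[
g_n=\phi\big(x_{D_n(t_1)},\ldots,x_{D_n(t_m)}\big)\in A_n.
\]
Note that $g$ is one of the values of $g_n$. By~\eqref{eq:germ}, whichever names are used, we have
\begin{equation}\label{eq:mult}
(gh)_n=g_nh_n\quad\text{for all large }n.
\end{equation}
Taking $h=1$ with a constant name shows that the sequence $(g_n)$ depends only on $g$, up to finitely many terms.

\smallskip
\emph{Step 3: folding.} For $E\in\sD_{n+1}$, let $E'\in\sD_n$ be the interval containing $E$. Let $B_{n+1}\leq A_{n+1}$ consist of the maps which extend analytically when each of their variables $x_E$ is allowed to range over the whole of $E'$. Such an extension is unique, because boxes are connected. Hence the substitution $x_E:=x_{E'}$ in the extension defines a homomorphism
\[
r_n\colon B_{n+1}\longrightarrow A_n.
\]
It is the identity on $\Lambda$.

Given $\gamma\in A_n$, replace each of its variables $x_D$ by the variable attached to one of the two halves of $D$. This produces finitely many elements of $B_{n+1}$, which we call the \emph{refinements} of $\gamma$. All of them are sent to $\gamma$ by $r_n$. In Step~2, the map $g_{n+1}$ is a refinement of $g_n$ as soon as $g_n$ is defined.

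\smallskip
\emph{Step 4: countable subgroups.} We define finite sets $F_n\se A_n$ recursively, starting with $F_0=\varnothing$. Given $F_n$, let $F_n'$ be the set of refinements of its elements and put
\[
\Gamma_n=\langle\Lambda,F_n\rangle\leq A_n,\qquad \Delta_n=\langle\Lambda,F_n'\rangle\leq B_{n+1}.
\]
These groups are countable and $r_n(\Delta_n)=\Gamma_n$. The set $F_{n+1}$ consists of $F_n'$ and of all maps $\phi_j(x_{E_1},\ldots,x_{E_m})$, where $j\leq n$ and where the $E_i\in\sD_{n+1}$ are distinct with product inside the domain of $\phi_j$. It is finite since boxes are bounded.

In the situation of~(d), we put one more element into $F_{n+1}$. The group $\Delta_n$ involves only finitely many variables, so we can choose distinct $E_1,\ldots,E_d\in\sD_{n+1}$ whose variables it does not involve. Precomposing one of the $\chi_i$ with a rational affine map gives an admissible diffeomorphism $\psi$ from $E_1\times\cdots\times E_d$ onto an open subset of $G$. The additional element is
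\[
\zeta_n=\psi(x_{E_1},\ldots,x_{E_d}).
\]

We claim that $\langle\Delta_n,\zeta_n\rangle$ is the free product $\Delta_n*\ZZ$. Suppose that $w(\zeta_n)=1$ for a word $w$ as in~\eqref{eq:word} with coefficients in $\Delta_n$. A non-trivial coefficient takes the value~$1$ only on a nowhere dense closed set. We can therefore assign values to the variables of $\Delta_n$ in such a way that all non-trivial coefficients remain non-trivial. This turns $w$ into a non-trivial element of $G*\langle x\rangle$ which evaluates to~$1$ on the open image of $\psi$. Since $G$ is connected and word maps are analytic, it is a mixed identity. This contradiction proves the claim.

\smallskip
\emph{Step 5: the chain.} A \emph{thread from level $n$} is a sequence $(\gamma_m)_{m\geq n}$ such that
\[
\gamma_m\in\Gamma_m,\qquad \gamma_{m+1}\in\Delta_m,\qquad r_m(\gamma_{m+1})=\gamma_m\qquad (m\geq n).
\]
These threads form a group, and a thread is determined by any of its tails. Let $G_n$ be the set of those $g\in G$ for which $(g_m)$ agrees eventually with a thread from level $n$. Denote the first term of that thread by $\rho_n(g)$. By~\eqref{eq:mult}, the set $G_n$ is a subgroup and $\rho_n\colon G_n\to\Gamma_n$ is a homomorphism. By definition,
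\[
G_n=\rho_{n+1}\inv(\Delta_n)\qquad\text{and}\qquad \rho_n=r_n\circ\rho_{n+1}\ \text{ on }G_n.
\]
Setting $K_n=\ker\rho_n$, we obtain a chain as in the statement.

For any $g\in G$ and all large $n$, we have $g_n\in F_n$ and $g_{n+1}$ is a refinement of $g_n$. Hence $g\in G_n$ and $\rho_n(g)=g_n\in F_n$ for all large $n$. This proves~(a). It also proves~(c), by taking for $S_n$ a set of pre-images of the elements of $F_n\cap\rho_n(G_n)$.

Constant sequences show that $\Lambda\leq G_0$ and that each $\rho_n$ is the identity on $\Lambda$. Since $\Gamma_0=\Lambda$, we have $G_0=K_0\rtimes\Lambda$. If $g\in\Lambda K_n$ for all $n$, then for large $n$ the map $g_n=\rho_n(g)$ is a constant in $\Lambda$. As $g$ is a value of $g_n$, it follows that $g\in\Lambda$. Together with $\Lambda\cap K_0=1$, this gives~(b).

For~(d), use the density of $T$ to pick $t_i\in T\cap E_i$, and let $c_n=\psi(t_1,\ldots,t_d)$ in the notation of Step~4. For this name, the sequence of Step~2 is defined from level $n+1$ on. It starts with $\zeta_n\in F_{n+1}$ and continues by refinements, so it is a thread. Thus $c_n\in G_{n+1}$ and $\rho_{n+1}(c_n)=\zeta_n$. Since $\rho_{n+1}$ embeds $G_n/K_{n+1}$ into $\Delta_n$, the claim of Step~4 gives~(d).
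\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
For $m\geq n$, the group $K_n$ contains $K_m$ and hence is cocountable in $G_m$. Since $G$ is the union of the $G_m$, each $K_n$ is cocountable in $G$. The first two assertions now follow from~(b).

Let $Y$ be a countable $\Lambda$-set, and let $G_0$ act on it through the retraction. The disjoint union of $G\times_{G_0}Y$ with all the sets $G/K_n$ is a countable $G$-set extending $Y$. It is faithful because $\bigcap_nK_n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Suppose first that $G$ is dense in $\Sym(\alo)$. Its finitely supported elements form a countable normal subgroup. Such a subgroup is central, since the conjugacy classes of the Lie group $G$ are connected. But a dense subgroup of $\Sym(\alo)$ has trivial center. Therefore Lemma~\ref{lem:HO} applies.

Conversely, assume that $G$ has no mixed identity. Let $\Lambda\leq G$ be countable and let $X_0$ be a countable $\Lambda$-set. We apply Proposition~\ref{prop:chain} and write $L_n=\langle G_n,c_n\rangle$. We shall construct countable sets $X_0\se X_1\se\cdots$ such that $X_n$ carries an action of $G_n$ which is trivial on $K_n$ and extends the action of $G_{n-1}$ on $X_{n-1}$. To begin, $G_0$ acts on $X_0$ through the retraction.

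Given $X_n$, choose \emph{any} permutation $\sigma_n$ of $X_n$. The subgroup $K_{n+1}\leq K_n$ acts trivially on $X_n$. Hence, by~(d), the action of $G_n$ extends to an action of $L_n$ in which $c_n$ acts as $\sigma_n$. Define
\[
X_{n+1}=\big(G_{n+1}\times_{L_n}X_n\big)\ \sqcup\ G_{n+1}/K_{n+1}\ \sqcup\ \{o_n\},
\]
where $o_n$ is a new point fixed by $G_{n+1}$. This is a countable $G_{n+1}$-set on which $K_{n+1}$ acts trivially, and it contains $X_n$ as an $L_n$-subset.

The union $X=\bigcup_nX_n$ is a countably infinite $G$-set extending the $\Lambda$-set $X_0$. A non-trivial element of $G$ lies in $G_n\setminus K_n$ for all large $n$ and therefore moves a point of $X_n$. Thus the action is faithful. Every finitely generated subgroup lies in some $G_{n+1}$ and fixes $o_n$.

It remains to choose the $\sigma_n$. Partition the set of stages into infinitely many infinite sets, and let $N_m$ consist of the stages $n\geq m$ in the $m$th part. Once $X_m$ is constructed, assign the countably many bijections between finite subsets of $X_m$ to distinct stages in $N_m$. At such a stage $n$, let $\sigma_n$ extend the assigned bijection; at all other stages, let $\sigma_n$ be the identity. Since $c_n$ acts on $X_n$ as $\sigma_n$, the action on $X$ is highly transitive.
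\end{proof}

\section{Auxiliary proofs}\label{sec:aux}

For the first two parts of Theorem~\ref{thm:main}, we use Thomas's valuation~\cite[\S2]{Thomas}, in the form recalled in~\cite[\S3]{Monod}. It is a non-trivial valuation $v\colon\CC\to\QQ\cup\{\infty\}$, trivial on $\QQ^\times$, with the following property. If $R$ is its valuation ring and $\mathfrak m$ the maximal ideal, then both $\SL_m(R)$ and its congruence subgroup modulo $\mathfrak m$ are cocountable in $\SL_m(\CC)$, for every $m$. We also use the classical fact that a connected simple Lie group with trivial center is simple as an abstract group~\cite{Goto}.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (i)}]
The center $Z$ of a transitive permutation group acts freely. In our case it is therefore countable, and hence discrete.

Conversely, if $Z$ is discrete, then Theorem~\ref{thm:retract} provides a cocountable subgroup $K$ with $K\cap Z=1$, namely the kernel of a retraction onto $Z$. Fix a basis of the Lie algebra. Let $H$ be the set of $h\in K$ such that all entries of $\Ad(h)-1$ lie in $\mathfrak m$. Embedding $\GL_d$ into $\SL_{d+1}$, we see that $H$ is a cocountable subgroup.

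Suppose that $h$ acts trivially on $G/H$. Then $[h,g]\in H$ for all $g\in G$. Each entry of $\Ad([h,g])-1$ is a continuous real function of $g$ which vanishes at $g=1$ and takes no non-zero rational value. Since $G$ is connected, it vanishes identically. Thus $[h,g]\in K\cap Z=1$ for all $g$, and hence $h\in K\cap Z=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (ii)}]
In a faithful primitive action, every non-trivial normal subgroup is transitive. Its centralizer therefore acts freely and is countable. This excludes a non-trivial center, a connected abelian normal subgroup of positive dimension, and two commuting normal subgroups of positive dimension. Thus $G$ is simple with trivial center.

Conversely, let $G$ be simple with trivial center. If $G$ is compact, it is even highly transitive by Theorem~\ref{thm:dense} and Proposition~\ref{prop:identities} below. Otherwise its Lie algebra $\mathfrak g$ contains an $\mathfrak{sl}_2$-triple. Hence there is a non-zero $\xi\in\mathfrak g$ such that $\ad\xi$ is diagonalisable with integer eigenvalues. We use a basis of eigenvectors to realise $G$ in $\SL_d(\RR)$.

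The valuation $v$ is non-trivial on $\RR$ because $\CC$ is algebraic over $\RR$. Choose a real $t>0$ with $v(t)>0$ and put $a=\exp((\log t)\xi)$. The cocountable subgroup $H=G\cap\SL_d(R)$ does not contain $a$. Let $U^{+}$ and $U^-$ be the unipotent subgroups associated to the positive and negative eigenvalues of $\ad\xi$. For $u\in U^{\pm}$, the entries of $a^{\pm n}ua^{\mp n}-1$ have valuations tending to $+\infty$. Hence $a^{\pm n}ua^{\mp n}\in H$ for large $n$.

The Lie algebras of $U^+$ and $U^-$ generate a non-zero ideal, so these two groups generate $G$. We conclude that $G=\langle H,a\rangle$. By Zorn's lemma, $H$ lies in a subgroup which is maximal among those not containing $a$. This is a maximal subgroup of countable index. The action on its cosets is faithful since $G$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Each of the three Polish groups $P$ has the following property.

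\smallskip
\emph{If $A\leq B$ are countable groups, then every homomorphism $A\to P$ is a pointwise limit of restrictions of homomorphisms $B\to P$.}
\smallskip

Indeed, a unitary representation of $A$ is contained in the induced representation of $B$. The space of the latter can be identified with the original Hilbert space by a unitary which is the identity on any given finite-dimensional subspace. An action of $A$ on $\Omega=[0,1]$, or on the Cantor set $\Omega$, is a factor of the co-induced action of $B$ on $\Omega^{B/A}$. The latter space can be identified with $\Omega$ so that any given finite measurable, respectively clopen, partition corresponds to its pull-back. In each case, the transported action agrees with the original one on any prescribed finite set of data.

Fix a complete compatible metric $\delta$ on $P$ and a sequence $(p_n)$ in $P$ all of whose tails are dense. Apply Proposition~\ref{prop:chain} with $\Lambda=1$. We can assume that $S_n$ contains $c_0,\ldots,c_{n-1}$.

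We construct homomorphisms $\pi_n\colon G_n\to P$ trivial on $K_n$, starting with the trivial $\pi_0$. By~(d), the map $\pi_n$ extends to a homomorphism $\pi_n'$ on $L_n=\langle G_n,c_n\rangle$ with $\pi_n'(c_n)=p_n$. Apply the above property to $L_n/K_{n+1}\leq G_{n+1}/K_{n+1}$. We obtain $\pi_{n+1}$ such that
\[
\delta\big(\pi_{n+1}(g),\pi_n'(g)\big)<2^{-n}\qquad\text{for all }g\in L_n\cap S_{n+1}K_{n+1},
\]
these being finitely many conditions modulo $K_{n+1}$.

By~(a) and~(c), the sequence $\pi_n(g)$ is Cauchy for each $g\in G$. Its limit defines a homomorphism $\pi\colon G\to P$. We have $\delta(\pi(c_n),p_n)\leq 2^{1-n}$, so the image is dense. Finally, $G$ is simple with trivial center by Theorems~\ref{thm:dense} and~\ref{thm:main}(ii). Hence $\pi$ is injective.
\end{proof}

\section{On Tomanov's and Gordeev's identities}\label{sec:identities}

Highly transitive actions are primitive. In view of Theorem~\ref{thm:dense} and of the necessity in Theorem~\ref{thm:main}(ii), the following statement therefore completes the proof of Theorem~\ref{thm:main}(iii).

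\begin{prop}\label{prop:identities}
A connected simple Lie group $G$ with trivial center has a mixed identity if and only if its Lie algebra is in the list~\eqref{list} or is the complexification of an algebra in that list.
\end{prop}

The underlying mechanism comes from~\cite{Tomanov,Gordeev}: identities arise from the interplay of long root elements with semisimple elements on which all long roots are trivial.

Let $\bG=G$ if $G$ is complex. Otherwise, let $\bG$ be the adjoint group of the complexified Lie algebra. In both cases $\bG$ is a simple complex algebraic group in which $G$ is Zariski dense. We denote a maximal torus by $\bT$. If all roots have the same length, we regard them as short. Our reference for unipotent classes, real and complex, is~\cite[Ch.~4--6, 8, 9]{CMc}.

\begin{proof}[Proof that the groups outside the list have no mixed identity]
Let $V$ be the irreducible representation of $\bG$ whose highest weight $\lambda$ is the dominant short root. It carries an invariant non-degenerate symmetric bilinear form $\beta$. Choose highest and lowest weight vectors $v_+,v_-$ with $\beta(v_+,v_-)=1$, and let $\sO$ be their common orbit. Call $a\in\bG$ \emph{degenerate} if $\beta(p,ap)=0$ for all $p\in\sO$. The degenerate elements form a Zariski closed set invariant under conjugation.

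\smallskip
We first show that $1$ is the only degenerate element of $G$. Let $\alpha$ be a short root. A vector of weight $\alpha$ lies in $\sO$. Under the copy of $\SL_2$ attached to $\alpha$, it generates a three-dimensional module $W$ with weights $\alpha,0,-\alpha$. The form $\beta$ is non-degenerate on $W$, and all non-zero isotropic vectors of $W$ lie in $\sO$. Two orthogonal isotropic vectors of $W$ are proportional. Hence a degenerate element preserving $W$ fixes all its isotropic lines, and so acts on $W$ as a scalar.

It follows that short root elements are not degenerate, and that $\alpha(a)=1$ for every degenerate $a\in\bT$. The short roots generate the root lattice, so this forces $a=1$. Now the closure of a conjugacy class contains the semisimple parts of its elements. Therefore every degenerate element is unipotent, and the closure of its class contains no short root element.

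If all roots have the same length, then the closure of every non-trivial unipotent class contains the root elements. If $G$ is compact, then it has no non-trivial unipotent element. By the classification of real forms, only three cases remain outside the list.
\begin{itemize}
\item For $\mathfrak{so}(2n,1)$, the non-trivial unipotent elements have Jordan type $(3,1,\ldots,1)$. This is the type of short root elements.
\item For $\mathfrak{sp}(p,q)$, the Jordan blocks in the standard representation come in pairs. Hence every non-trivial type dominates $(2,2,1,\ldots,1)$, which is the type of short root elements.
\item The rank one form of $\mathfrak f_4$ meets only the non-trivial classes $\tilde A_1$ and $\tilde A_2$. The first consists of the short root elements and lies in the closure of the second.
\end{itemize}
In all cases, $1$ is the only degenerate element of $G$.

\smallskip
Now let $w$ be as in~\eqref{eq:word}. Choose a strictly dominant cocharacter $\gamma$ and put $m=\langle\lambda,\gamma\rangle>0$. Given $p,q\in\sO$, write $p=bv_+$ and $q=c\inv v_-$ with $b,c\in\bG$, and let $g_t=b\gamma(t)c$. As $t\to\infty$, we have
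\[
t^{-m}g_t\longrightarrow p\,\beta(q,\cdot)\qquad\text{and}\qquad t^{-m}g_t\inv\longrightarrow q\,\beta(p,\cdot)
\]
as operators on $V$. Therefore $t^{-km}w(g_t)$ converges to a rank one operator multiplied by one scalar for each $0<i<k$. That scalar is $\beta(q,a_ip)$ or $\beta(p,a_iq)$ if $\epsilon_{i+1}=\epsilon_i$. It is $\beta(p,a_ip)$ or $\beta(q,a_iq)$ if $\epsilon_{i+1}=-\epsilon_i$.

None of these functions of $(p,q)$ vanishes identically. In the first case this is because $\sO$ spans $V$, and in the second because $a_i\neq 1$ is not degenerate. Since $\sO\times\sO$ is irreducible, the limit is non-zero for some $(p,q)$. Thus $w(g_t)\neq 1$ for large $t$. By Zariski density, $w$ is not a mixed identity of $G$.
\end{proof}

\begin{proof}[Proof that the groups in the list have a mixed identity]
Here there are two root lengths. The quotient of the root lattice by the span of the long roots is non-trivial. It has exponent two in types $B_n,C_n,F_4$ and order three in type $G_2$. Accordingly, there is $s\in\bT$ of order two, respectively three, on which all long roots are trivial.

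We can take $s\in G$. Indeed, these Dynkin diagrams have no symmetry, so $G$ contains a compact torus which is Zariski dense in a maximal torus $\bT$. It contains all elements of finite order of $\bT$. The group $G$ also contains a long root element $u\neq 1$. This is clear for complex and for split groups. For $\mathfrak{so}(p,q)$ with $p,q\geq 2$, take the element associated to a real totally isotropic plane.

Let $\kappa$ be the Killing form. Recall that for any conjugate $e$ of a long root vector, $[e,[e,\cdot]]$ is a non-zero multiple of $\kappa(e,\cdot)e$. We claim that
\begin{equation}\label{eq:small}
\kappa(e,\Ad(s)e)=0\qquad\text{for every such }e.
\end{equation}

Suppose that $s$ has order two and that~\eqref{eq:small} fails. Then $e$ and $\Ad(s)e$ generate a copy of $\mathfrak{sl}_2$ on which $s$ acts as a non-trivial involution. This copy contains a conjugate $e'$ of $e$ with $\Ad(s)e'=-e'$. Thus $s$ lies in the parabolic subgroup stabilising $\CC e'$, and hence in a maximal torus $\bT'$ of that subgroup. The vector $e'$ belongs to a long root of $\bT'$, and this root takes the value $-1$ on $s$. That is impossible, because $\bT$ and $\bT'$ are conjugate in the centralizer of $s$.

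In type $G_2$, consider the seven-dimensional representation with its invariant bilinear form $(\cdot,\cdot)$ and cross product. The Lie algebra lies in its exterior square. There $e=y\wedge y'$, where $y,y'$ span a totally isotropic plane and $y\times y'=0$. The element $s$ fixes an anisotropic vector $z$. On $z^\perp$, both $s$ and $z\times\cdot$ act by distinct scalars on the two three-dimensional summands for the long root subgroup $\SL_3$. Hence $s$ is, on $z^\perp$, a linear combination of the identity and of $z\times\cdot$. We can choose the basis of our plane so that $y\in z^\perp$. Since $(z\times y,y)=0$ and $(z\times y,y')=(z,y\times y')=0$, we find
\[
(sy,y)=(sy,y')=0.
\]
Therefore $\kappa(\Ad(s)e,e)$, which is proportional to $(sy,y)(sy',y')-(sy,y')(sy',y)$, vanishes. This proves the claim.

By~\eqref{eq:small}, the vectors $e$ and $\Ad(s)e$ generate a nilpotent Lie algebra of class at most two. Consequently, the word
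\[
w=\big[\,xux\inv,\ [\,xux\inv,\ sxux\inv s\inv\,]\,\big]
\]
evaluates to $1$ on all of $G$. It is non-trivial in $G*\langle x\rangle$: since $u$ has infinite order and $s\neq 1$, the elements $xux\inv$ and $sxux\inv s\inv$ generate a free group of rank two.
\end{proof}

\end{document}
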